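\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\HH}{\operatorname{HH}}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
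\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\title[Natural operations on Hochschild homology]{The natural operations on the Hochschild homology groups of commutative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the multilinear natural operations on the Hochschild homology groups of ordinary commutative algebras over an arbitrary field $k$, and all natural operations when $k$ has characteristic zero. They are built from Loday's shuffle operations, Connes' boundary operator, the shuffle product and the algebra $\Ext_{\THH(k)}(k,k)$. The first three suffice if and only if $k$ is algebraic over $\Q$.
\end{abstract}

\maketitle

\section*{Introduction}

The Hochschild homology of a commutative algebra carries many natural operations, going back to \cite{Bar68}, \cite{GS87}, \cite{Lod89} and \cite{McC93}. The question whether the known list is complete has been approached in two ways. Klamt \cite{Kla13} computed the homology of Wahl's complex of formal operations \cite{Wah16}, which are the chain level operations defined for every functor on the commutative PROP. She found only Loday's operations, Connes' operator and the shuffle product. Ramzi \cite{Ram25} computed the endomorphisms of topological Hochschild homology as a functor on stable $\infty$-categories, with variants relative to a base and, rationally, for symmetric monoidal categories. Both works treat transformations of complexes or spectra, defined on a much larger class of objects than that of algebras.

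Here we answer the question for the homology groups of ordinary commutative algebras. We assume neither that an operation comes from a chain map nor that it extends to differential graded algebras. The answer depends on the ground field. For $\Q$ the known list is complete, while for $\mathbb C$ and for every field of positive characteristic it is not.

\medskip

Let $k$ be a field and write $\HH_*(A)$ for Hochschild homology over $k$. A natural map $\HH_m(A)\to\HH_n(A)$ is called a \emph{linear operation} if it is $k$-linear and preserves weights whenever $A$ is graded. The second condition is automatic for infinite $k$; for finite $k$ it rules out Frobenius. The familiar examples are Connes' operator $B$ and Loday's shuffle operations $sh^s$. On $\HH_n$ the index $s$ runs through
\[I_n=\{1,\dots,n\}\ \text{ for } n\ge1,\qquad I_0=\{0\},\qquad I_{-1}=\emptyset .\]
There is one more source of examples. The Hochschild complex of $A$ is the base change $\THH(A)\otimes_{\THH(k)}k$, so every element of
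\[E^j=\Ext^j_{\THH(k)}(k,k)\]
gives a natural map $\HH_m(A)\to\HH_{m-j}(A)$. Our main result says that nothing else exists and that these operations are independent.

\begin{Th}[see Theorem \ref{th:linear}]\label{Th:A}
Let $k$ be any field. Every linear operation $\HH_m(A)\to\HH_n(A)$ on commutative $k$-algebras has a unique expression
\[\sum_{s\in I_n} sh^s\circ\theta_s+\sum_{s\in I_{n-1}}B\circ sh^s\circ\theta'_s
\qquad\text{with }\theta_s\in E^{m-n},\ \theta_s'\in E^{m-n+1}.\]
\end{Th}

The spaces $E^j$ are known explicitly (Proposition \ref{prop:E}). One has $E^0=k$, and the terms with coefficients in $E^0$ are the operations found in \cite{Kla13}. The space $E^2$ consists of the derivations of $k$. For a perfect field of positive characteristic, the only other nonzero space is $E^3\cong k$. The elements of positive degree act trivially on smooth algebras, so they are not seen by classifications of operations on differential forms in the style of Palais \cite{Pal59}.

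In the last section we pass to several variables and remove the linearity assumption.

\begin{Th}[see Theorems \ref{th:multi} and \ref{th:all}]\label{Th:B}
Consider natural maps
\[\HH_{m_1}(A)\times\dots\times\HH_{m_r}(A)\to\HH_n(A)\]
on commutative $k$-algebras.
\begin{enumerate}
\item The multilinear operations are the sums of shuffle products of the operations in Theorem \ref{Th:A}, completed if $\Omega^1_{k/\Z}$ is infinite dimensional.
\item If $k$ has characteristic zero, every natural map of sets is a sum, finite at each argument, of diagonals of multilinear operations.
\item If $k$ is algebraic over $\Q$, the natural maps of sets, for all $n$ together, form the free graded commutative algebra on the symbols $sh^sx_i$ and $B\,sh^sx_i$ with $s\in I_{m_i}$. For every other field these symbols fail to generate in general.
\end{enumerate}
\end{Th}

We do not classify the nonlinear operations in positive characteristic.

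The functors $\HH_m$ are not representable, so there is no evident universal example on which to test an operation. We construct such examples among associative algebras with bimodule coefficients.

\begin{Th}[see Theorems \ref{th:acyclic} and \ref{th:ass}]\label{Th:C}
Every associative algebra with a bimodule and a nonzero trace maps, preserving the trace, to one whose topological Hochschild homology is $k$ in degree zero. The natural maps $\HH_m(\Lambda;M)\to\HH_n(\Lambda;M)$ on associative algebras with bimodules are exactly the elements of $E^{m-n}$.
\end{Th}

To reach commutative algebras, we attach to an associative algebra a commutative one whose generators are labelled by intervals. In one weight, its Hochschild homology consists of one copy of that of the associative algebra for each shuffle operation, up to an error term which no natural map can reach.

Several ingredients are taken from elsewhere. The action of $E^*$ is a formal consequence of base change, and the relative setting of \cite{Ram25} is the closest precedent for our classification. Contraction with a Kodaira--Spencer class is familiar from the Gauss--Manin connection \cite{Get93}. The first half of Theorem \ref{Th:C} is in the spirit of Kan and Thurston \cite{KT76}, and its proof replaces categories by posets through subdivision, as in \cite{BK12}. Lemma \ref{lem:torus} rests on Stanley's triangulation of the hypersimplices \cite{Sta77}; a geometric description of Loday's operations was given by Patras \cite{Pat91}. The vanishing of $sh^s$ below degree $s$, which is the key property in \cite{Kla13}, is also essential here.

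\subsection*{Conventions}
Algebras are unital $k$-algebras without differential, and $k$ acts centrally on bimodules. A grading on an algebra is a grading by weights and introduces no signs. We write $V^*$ for the dual of a vector space and $\Sp$ for the sphere spectrum. Rings and modules are identified with their Eilenberg--Mac Lane spectra, and tensor products of spectra are derived. Arrows in an abstract category, and homomorphisms of left modules, are composed from left to right. The set $\N$ contains $0$.

Hochschild homology commutes with filtered colimits. Hence Theorems \ref{Th:A} and \ref{Th:B} remain true if only finitely generated algebras are admitted.

\section{Definitions and background}

We first collect elementary properties of Hochschild homology with coefficients. We then describe the two families of operations which enter the classification.

\subsection{Hochschild homology of pairs}
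A \emph{pair} $(\Lambda,M)$ consists of an associative algebra and a bimodule. A \emph{commutative pair} consists of a commutative algebra and a module, viewed as a symmetric bimodule. A morphism of pairs is an algebra map together with a compatible map of bimodules. The groups $\HH_*(\Lambda;M)$ are the homology of the simplicial vector space $C_q(\Lambda;M)=M\otimes\Lambda^{\otimes q}$, with $b=\sum(-1)^id_i$. An \emph{operation on pairs} is a natural transformation $\HH_m(\Lambda;M)\to\HH_n(\Lambda;M)$ of set-valued functors, and likewise for commutative pairs.

For each $i$, the morphism
\begin{equation}\label{eq:morita}
(\Lambda,M)\to(\Mat_r\Lambda,\Mat_rM),\qquad a\mapsto a\cdot 1,\quad m\mapsto mE_{ii}
\end{equation}
induces the inverse of the trace isomorphism \cite[1.2.4]{Lod92}. So the trace isomorphism commutes with every operation on pairs.

\begin{Lemma}\label{lem:basic}
\begin{enumerate}
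\item An operation on pairs, or on commutative pairs, is $k$-linear. It preserves the weights of any pair graded by a free abelian group $G$.
\item Every map $\HH_m(\Lambda;M)\to C_q(\Lambda;M)$ which is natural for all pairs is zero.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Naturality for the two projections and the sum map $M\oplus M\to M$ gives additivity. Naturality for multiplication by scalars gives $k$-linearity. If $k$ is infinite, the characters $G\to k^\times$ act by automorphisms of the graded pair, and their common eigenspaces in homology are the weight spaces. If $k$ is finite, let $k'$ be an algebraic closure. Then
\[\HH_*(\Lambda\otimes k';M\otimes k')=\HH_*(\Lambda;M)\otimes k'.\]
The operation is $k'$-linear on this group, because $k'$ acts on $M\otimes k'$ by bimodule maps. Now use the characters $G\to k'^\times$.

(2) For $r=2$, the two morphisms \eqref{eq:morita} induce the same map on $\HH_m$. On $C_q$ they induce injections whose images intersect in zero.
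\end{proof}

The next lemma is standard. It relates homology with and without coefficients.

\begin{Lemma}\label{lem:weightone}
Let $(A,M)$ be a commutative pair and give $M$ weight one. Then $(x,y)\mapsto x+By$ is an isomorphism from $\HH_q(A;M)\oplus\HH_{q-1}(A;M)$ onto the weight one part of $\HH_q(\Sym_AM)$.
\end{Lemma}

\begin{proof}
Put $\bar A=A/k$. The weight one part of the normalized complex contains the normalized complex of $(A,M)$. The quotient is the total complex of
\[A\otimes\bar A^{\otimes i}\otimes M\otimes\bar A^{\otimes j},\]
placed in degree $i+j+1$. In the $i$-direction this is the bar resolution of $M$. So the augmentation is a quasi-isomorphism from the quotient to the shifted normalized complex of $(A,M)$. The only term of $B(m\otimes a_1\otimes\dots\otimes a_j)$ with $i=0$ is $1\otimes m\otimes a_1\otimes\dots\otimes a_j$. Hence $B$ splits the long exact sequence.
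\end{proof}

For a simplicial abelian group $C$ define a complex
\[K(C)=\bigoplus_{J}C_{|J|-1},\]
where $J$ runs through the finite nonempty subsets of $\N$. For $J=\{v_0<\dots<v_q\}$ the differential is $\partial(J;x)=\sum(-1)^i(J\setminus v_i;d_ix)$. Forgetting $J$ defines a chain map $\pi\colon K(C)\to C$.

\begin{Lemma}\label{lem:K}
The map $\pi$ is a quasi-isomorphism.
\end{Lemma}

\begin{proof}
Both sides are exact in $C$ and commute with sums. By resolving $C$ we may therefore assume $C=\Z[\Delta^p]$. Then $K(C)$ is the chain complex of the order complex of $\N\times[p]$, where $(v,a)<(v',a')$ means $v<v'$ and $a\le a'$. Every finite subset of this poset has an upper bound, so the order complex is contractible.
\end{proof}

\subsection{Loday's shuffle operations}
A permutation $\sigma\in\Sigma_n$ acts on $m\otimes a_1\otimes\dots\otimes a_n$ by moving $a_i$ to position $\sigma(i)$. Let $l_n^d$ be the sum of $\sgn(\sigma)\sigma$ over all $\sigma$ with $d-1$ descents. For $1\le s\le n$ put
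\begin{equation}\label{eq:sh}
sh^s_n=\sum_{d=1}^s\binom{n-d}{s-d}\,l_n^d .
\end{equation}
Set $sh^0_0=\id$, and $sh^s_n=0$ if $s\notin I_n$. For commutative pairs each $sh^s$ is a natural chain map; see \cite{Lod89} and \cite[Section 2.3]{Kla13}. In characteristic zero the $sh^s_n$ span the same space as the Eulerian idempotents.

\subsection{Operations coming from the ground field}\label{sec:E}
Write $T=\THH(k)$. This is a connective $E_\infty$-ring with $\pi_0T=k$. We use the following known facts.

\begin{enumerate}
\item[(F1)] The spectrum $\THH(\Lambda;M)$ is naturally a connective $T$-module with $\pi_0=\HH_0(\Lambda;M)$. Its base change $\THH(\Lambda;M)\otimes_Tk$ is the Hochschild complex of $(\Lambda,M)$. The functor $\THH$ commutes with filtered colimits and with tensor products over $\Sp$. All of this can be read off from the cyclic bar construction \cite[Chapter IX]{EKMM97}.

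\item[(F2)] Let $\cA$ be a small category and $N\colon\cA^{op}\times\cA\to\mathrm{Ab}$ a bimodule. Let $H_*(\cA;N)$ be the homology of the simplicial abelian group
\[\cF_q(\cA;N)=\bigoplus_{a_0\to\dots\to a_q}N(a_q,a_0).\]
Here the inner faces compose arrows, and the outer faces let the first or the last arrow act on the coefficient. By Pirashvili and Waldhausen \cite{PW92} there is a natural isomorphism $\THH_*(\Lambda;M)\cong H_*(\cP(\Lambda);N)$, where $\cP(\Lambda)$ is the category of finitely generated projective left modules and $N(Q,Q')=\Hom_\Lambda(Q,M\otimes_\Lambda Q')$.

\item[(F3)] One has $\THH_*(\F_p)=\F_p[\sigma]$ with $|\sigma|=2$ \cite{Bok85}. For a smooth $\F_p$-algebra $A$ one has $\THH_*(A)=\Omega^*_{A/\F_p}\otimes\F_p[\sigma]$ \cite{Hes96}.
\end{enumerate}

Let $E^j$ be the group of homotopy classes of $T$-module maps $k\to\Sigma^jk$, and put $\cO_j=\pi_j(k\otimes_Tk)$. Extension of scalars identifies $E^j$ with $\cO_j^*$. In particular $E^j=0$ for $j<0$. An element $\theta\in E^j$ acts on $\THH(\Lambda;M)\otimes_Tk$ as $\id\otimes\theta$. This gives operations on pairs
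\[\theta\colon\HH_m(\Lambda;M)\to\HH_{m-j}(\Lambda;M).\]
They can be assembled into one map. For $X=\THH(\Lambda;M)$, inserting the unit gives $X\otimes_Tk\to(X\otimes_Tk)\otimes_k(k\otimes_Tk)$, and hence
\begin{equation}\label{eq:rho}
\rho\colon\HH_m(\Lambda;M)\to\bigoplus_j\HH_{m-j}(\Lambda;M)\otimes\cO_j .
\end{equation}
With a suitable choice of signs, $\theta=(1\otimes\theta)\rho$.

\begin{Prop}\label{prop:E}
As a graded vector space, $\cO_*$ is the divided power algebra on $\Omega^1_{k/\Z}$ placed in degree $2$, tensored in positive characteristic with an exterior algebra on one generator of degree $3$. In particular, $E^j=0$ for all $j>0$ if and only if $k$ is algebraic over $\Q$.
\end{Prop}

\begin{proof}
Let $k_0$ be the prime field. Choose elements $t_i\in k^\times$ such that the $dt_i/t_i$ form a basis of $\Omega^1_{k/k_0}$, and let $G$ be the free abelian group on them. The constant loops give a map of $E_\infty$-rings $\Sp[BG]\to\THH(\Sp[G])\to T$, which sends the generators in degree one to the $dt_i/t_i$.

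The field $k$ is a filtered colimit of smooth $k_0$-algebras. So (F3), or the Hochschild--Kostant--Rosenberg theorem if $k_0=\Q$, shows that
\[k\otimes_{k_0}\THH(k_0)\otimes_\Sp\Sp[BG]\to T\]
is an equivalence. Therefore
\[k\otimes_Tk\simeq k\otimes_{k_0}\big(k_0\otimes_{\THH(k_0)}k_0\big)\otimes_\Sp\Sp[B^2G].\]
The last factor contributes the divided power algebra. The middle factor is $\Q$ if $k_0=\Q$. If $k_0=\F_p$, it has one class in degree $0$ and one in degree $3$, because $\F_p$ is the cofibre of $\sigma$.
\end{proof}

\begin{Remark}\label{rem:smooth}
For $j>0$ the composite $T\to k\to\Sigma^jk$ is null, so $\theta\in E^j$ kills the image of $\THH_*$ in $\HH_*$. If $A$ is a filtered colimit of smooth algebras, then $\HH_*(A)=\Omega^*_{A/k}$ is generated in degrees $0$ and $1$. Thus $\THH_*(A)\to\HH_*(A)$ is onto, and $\theta$ acts as zero.
\end{Remark}

\section{The operations on associative pairs}

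This section proves Theorem \ref{Th:C}. In Section \ref{sec:poset} we show that every homology class of a category is carried by a finite poset. In Section \ref{sec:kill} we cone off such posets in order to kill classes in $\THH$. The resulting universal examples determine the operations with target $\HH_0$ in Section \ref{sec:zero}. In Section \ref{sec:resass} we reduce the general case to this one.

\subsection{Cycles are carried by posets}\label{sec:poset}

\begin{Lemma}\label{lem:poset}
Let $N$ be a bimodule over a small category $\cA$. Every class in $H_j(\cA;N)$ comes from $H_j(P;\varphi^*N)$ for some finite poset $P$ and some functor $\varphi\colon P\to\cA$.
\end{Lemma}

\begin{proof}
The complex $K(\cF(\cA;N))$ has one summand $N(\xi(\max J),\xi(\min J))$ for each finite nonempty $J\subset\N$ and each functor $\xi\colon J\to\cA$. Let $P$ be the set of these pairs $(J,\xi)$, ordered by restriction. Define $\varphi(J,\xi)=\xi(\max J)$.

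For $J=\{v_0<\dots<v_q\}$ and a permutation $\sigma$ of $\{0,\dots,q\}$, put $J^\sigma_r=\{v_{\sigma(0)},\dots,v_{\sigma(r)}\}$ and equip it with the restriction of $\xi$. Define
\[sd(J,\xi;x)=\sum_\sigma\sgn(\sigma)\,\big(x\cdot\xi(v_0\to v_{\sigma(0)});\ J^\sigma_0\subset\dots\subset J^\sigma_q\big)\in\cF_q(P;\varphi^*N).\]
This is a chain map. Indeed, for $r<q$ the $r$-th faces cancel in pairs when $\sigma(r)$ and $\sigma(r+1)$ are interchanged. The $q$-th faces of the terms with $\sigma(q)=i$ contribute $(-1)^i$ times the subdivision of the $i$-th face of $(J,\xi;x)$.

If $\sigma\ne\id$, two consecutive sets $J_r^\sigma$ have the same maximum, so $\varphi$ makes the corresponding term degenerate. Hence $\varphi_*\circ sd=\pi$ modulo degenerate chains. By Lemma \ref{lem:K}, the map $\varphi_*$ is onto in homology. Finally, a cycle involves only finitely many elements of $P$.
\end{proof}

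\subsection{Acyclic pairs}\label{sec:kill}
A \emph{trace} on a pair is a nonzero linear map $\tau\colon\HH_0(\Lambda;M)\to k$. A pair with a trace is \emph{acyclic} if $\tau$ is bijective and $\THH_j(\Lambda;M)=0$ for all $j>0$.

In Sections \ref{sec:kill} and \ref{sec:zero} we allow morphisms of pairs whose algebra map $f$ is not unital. Let $\Lambda^+\cong k\times\Lambda$ be $\Lambda$ with a new unit adjoined. Such a morphism gives a zigzag of unital ones
\[(\Lambda,M)\leftarrow(\Lambda^+,M)\to(\Lambda',M'),\]
and the left arrow induces an equivalence on $\THH$. So non-unital morphisms act functorially on $\THH$ and $\HH$, and they commute with all operations. In terms of (F2), the induced map comes from the functor $\Lambda'f(1)\otimes_\Lambda-$. A well-ordered chain of pairs $(\Lambda_i,M_i)$ maps to $(\colim\Lambda_i^+,\colim M_i)$, whose $\THH$ is the colimit of the $\THH(\Lambda_i;M_i)$.

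\begin{Prop}\label{prop:kill}
Let $(\Lambda,M,\tau)$ be a pair with a trace, and let $z\in\THH_j(\Lambda;M)$. Assume $j>0$, or $j=0$ and $\tau(z)=0$. Then some trace-preserving morphism out of $(\Lambda,M,\tau)$ sends $z$ to zero.
\end{Prop}

\begin{proof}
Evaluation at $1$ is a trace on $\Lambda^*$, and $m\mapsto\tau(-\cdot m)$ is a trace-preserving bimodule map $M\to\Lambda^*$. So we may assume $M=\Lambda^*$. The bimodule in (F2) is then $N(Q,Q')=\Hom(Q',Q)^*$. By Lemma \ref{lem:poset}, the class $z$ comes from a class $\tilde z\in H_j(P;\varphi^*N)$, for a functor $\varphi\colon P\to\cP(\Lambda)$ on a finite poset.

Let $P^+$ be $P$ with a new largest element $\infty$. We enlarge $\cP(\Lambda)$ to a $k$-linear category $\cG$ by adding the elements of $P^+$ as objects. For $x,y\in P^+$ and $Q\in\cP(\Lambda)$ we set
\[\cG(x,y)=\begin{cases}k&x\le y,\\0&\text{otherwise,}\end{cases}\qquad
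\cG(x,Q)=\begin{cases}\Hom(\varphi x,Q)&x\in P,\\0&x=\infty,\end{cases}\]
and $\cG(Q,x)=0$. Composition is defined by means of $\varphi$.

Let $\Gamma$ be the endomorphism algebra of the formal direct sum of $\Lambda$ and all $x\in P^+$. Then $\Lambda=e\Gamma e$ for an idempotent $e$, and we have a trace-preserving morphism $(\Lambda,\Lambda^*)\to(\Gamma,\Gamma^*)$. The category $\cG$ is a full subcategory of $\cP(\Gamma)$. The bimodule attached to $\Gamma^*$ restricts on it to $N(a,a')=\cG(a',a)^*$. It therefore suffices to show that $z$ vanishes in $H_j(\cG;N)$.

There are two functors $P\to\cG$, the inclusion and $\varphi$. The identities of the modules $\varphi x$ define a natural transformation $\nu_x\colon x\to\varphi x$ between them. Composition with $\nu_x$ identifies $N(\varphi y,x)$ with $N(\varphi y,\varphi x)$. Composition with $\nu_y$ gives a map $N(\varphi y,x)\to N(y,x)$. We thus have two chain maps $\cF(P;\varphi^*N)\to\cF(\cG;N)$. They are homotopic by the prism operator
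\[(c;x_0\le\dots\le x_q)\mapsto\sum_{r=0}^q(-1)^r(c;\ x_0\to\dots\to x_r\to\varphi x_r\to\dots\to\varphi x_q),\]
where $c\in N(\varphi x_q,x_0)$.

The first map sends $\tilde z$ to the image of $z$. The second factors through $\cF(P^+;N)$. As $N(y,x)=k$ for all $x\le y$ in $P^+$, this is the chain complex of the contractible nerve of $P^+$. Its homology vanishes in positive degrees, and in degree zero it is detected by the trace. So $z$ vanishes.
\end{proof}

\begin{Theorem}\label{th:acyclic}
Every pair with a trace has a trace-preserving morphism to an acyclic one.
\end{Theorem}

\begin{proof}
Well-order the classes $z$ which satisfy the hypothesis of Proposition \ref{prop:kill}. Kill their images one after another, passing to the colimit at limit stages. This gives a trace-preserving morphism which kills all of them. Repeat the process countably many times and pass to the colimit once more.
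\end{proof}

\subsection{Operations with target $\HH_0$}\label{sec:zero}

\begin{Prop}\label{prop:zero}
Every operation $\eta\colon\HH_j\to\HH_0$ on pairs is given by a unique element of $E^j$.
\end{Prop}

\begin{proof}
Let $(\Gamma,N,\tau)$ be acyclic. Truncation and $\tau$ give an equivalence of $T$-modules $\THH(\Gamma;N)\simeq k$, and hence an isomorphism $\HH_j(\Gamma;N)\cong\cO_j$. These isomorphisms are compatible with trace-preserving morphisms between acyclic pairs. Under them, $\tau\theta$ is the functional $\theta\in E^j=\cO_j^*$. Acyclic pairs exist by Theorem \ref{th:acyclic}, so uniqueness follows.

For existence, note that $\tau\eta$ also defines a functional on $\cO_j$. It does not depend on the acyclic pair. Indeed, any two acyclic pairs map to $(\Gamma_1\times\Gamma_2,N_1\times N_2,\tau_1+\tau_2)$, and this maps to a third acyclic pair. Let $\theta$ be this functional. Then $\eta-\theta$ vanishes on acyclic pairs. By Theorem \ref{th:acyclic} and naturality, $\tau\circ(\eta-\theta)=0$ for every trace $\tau$ on every pair. Hence $\eta=\theta$.
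\end{proof}

\subsection{Result}\label{sec:resass}

\begin{Theorem}\label{th:ass}
Every operation $\eta\colon\HH_m\to\HH_n$ on pairs is given by a unique element of $E^{m-n}$.
\end{Theorem}

\begin{proof}
Let $R=k[e]/(e^2)$, with $e$ of weight one. For a pair $(D,M')$ consider the graded pair $(D\otimes R,M')$, where $e$ acts as zero on $M'$. The algebra $R$ is the algebra of the pointed monoid $\Pi=\{0,1,e\}$. The cyclic bar construction of $\Pi$ with coefficients in $\{0,1\}$ has, in weight $n$, a single nondegenerate simplex $(e,\dots,e)$ besides the base point. So its weight $n$ part is $S^n$. By (F1), the weight $n$ part of $\THH(D\otimes R;M')$ is naturally the $T$-module $\Sigma^n\THH(D;M')$. This gives natural isomorphisms
\[\HH_q(D\otimes R;M')_{(n)}\cong\HH_{q-n}(D;M'),\]
which commute with the action of $E^*$ up to sign.

By Lemma \ref{lem:basic}, the operation $\eta$ preserves the weight $n$ part. It therefore induces an operation $\eta^\flat\colon\HH_{m-n}\to\HH_0$, and $\theta^\flat=\pm\theta$ for $\theta\in E^{m-n}$. In view of Proposition \ref{prop:zero}, it remains to show that $\eta^\flat=0$ implies $\eta=0$. For this it is enough to find, for each pair, a morphism $(\Lambda,M)\to(D\otimes R,M')$ such that
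\begin{equation}\label{eq:detect}
\HH_n(\Lambda;M)\to\HH_n(D\otimes R;M')_{(n)}
\end{equation}
is injective.

Let $D=\bigoplus_qD^q$ be the algebra of noncommutative differential forms on $\Lambda$ \cite{CQ95}. Thus $D^q=\Lambda\otimes(\Lambda/k)^{\otimes q}$ is spanned by the $a_0\,da_1\cdots da_q$. Put $M'=D\otimes_\Lambda M\otimes_\Lambda D$. The morphism is given by $a\mapsto a\otimes1+da\otimes e$ and $m\mapsto1\otimes m\otimes1$.

The chains of degree $n$ and weight $n$ are spanned by the elements $m'\otimes x_1e\otimes\dots\otimes x_ne$. Send such a chain to the class of $m'x_1\cdots x_n$ in
\[\HH_0(D;M')=(M\otimes_\Lambda D)/[\Lambda,M\otimes_\Lambda D].\]
This kills boundaries. Indeed, an elementary chain of degree $n+1$ and weight $n$ has exactly one algebra factor without $e$. Only the two faces adjacent to that factor can be nonzero, and their images cancel.

The composite with \eqref{eq:detect} is induced by $m\otimes a_1\otimes\dots\otimes a_n\mapsto m\,da_1\cdots da_n$. Identify $M\otimes_\Lambda D^n$ with the normalized chains $\bar C_n(\Lambda;M)$. The Leibniz rule gives
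\[[m\,da_1\cdots da_n,\,a]=(-1)^n\,b(m\otimes a_1\otimes\dots\otimes a_n\otimes a).\]
So the composite is the inclusion of $\HH_n(\Lambda;M)$ into $\bar C_n/b\bar C_{n+1}$, and \eqref{eq:detect} is injective.
\end{proof}

\begin{Example}
Let $\delta$ be a derivation of $k$. Applying $\delta$ to the structure constants of an algebra gives its Kodaira--Spencer class in $\HH^2(\Lambda;\Lambda)$. The cap product with this class is an operation on pairs, so it lies in $E^2$.

For a concrete instance take $k=\Q(t)$, $\delta=d/dt$ and $f=x^4+y^4+tx^2y^2$. Let $A=k[x,y]/(f_x,f_y)$. Since $f$ and its partial derivatives vanish in $A$, the polynomial $f$ defines a class in the Andr\'e--Quillen summand of $\HH_2(A)$. The operation sends this class to a nonzero multiple of $\delta f=x^2y^2$, which spans the socle of $A$. So it generates the one-dimensional space $E^2$.
\end{Example}

\section{The operations on commutative algebras}

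An operation on commutative algebras cannot be applied to an associative algebra directly. In Section \ref{sec:interval} we construct a functor from pairs to commutative pairs. In Section \ref{sec:compute} we compute the weight zero Hochschild homology of its values. In Section \ref{sec:rescom} we combine this with Theorem \ref{th:ass} to prove Theorem \ref{Th:A}.

\subsection{The interval algebra}\label{sec:interval}

\begin{Def}
Let $(\Lambda,M)$ be a pair. Let $S$ be the commutative algebra with generators $a_{uv}$, for $a\in\Lambda$ and $u<v$ in $\N$, which are linear in $a$ and satisfy
\[a_{uv}\,a'_{vw}=(aa')_{uw}.\]
Let $L$ be the $S$-module with generators $m_{uv}$, for $m\in M$ and arbitrary $u,v\in\N$, which are linear in $m$ and satisfy
\[a_{uv}\,m_{vw}=(am)_{uw}\quad(u<v),\qquad m_{uv}\,a_{vw}=(ma)_{uw}\quad(v<w).\]
We grade $(S,L)$ by the free abelian group on $\epsilon_0,\epsilon_1,\dots$. With $h(v)=\epsilon_0+\dots+\epsilon_{v-1}$, both $a_{uv}$ and $m_{uv}$ have weight $h(v)-h(u)$.
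\end{Def}

The commutative pair $(S,L)$ is functorial in $(\Lambda,M)$. Write $K=K(C(\Lambda;M))$. For $J=\{v_0<\dots<v_n\}$ define
\[\iota(J;m\otimes a^1\otimes\dots\otimes a^n)=m_{v_nv_0}\otimes a^1_{v_0v_1}\otimes\dots\otimes a^n_{v_{n-1}v_n}.\]
The relations say that $\iota$ is a chain map from $K$ to the weight zero part $C(S;L)_{(0)}$. We identify $H_*(K)$ with $\HH_*(\Lambda;M)$ by Lemma \ref{lem:K}, and obtain a natural map
\[\iota_*\colon\HH_*(\Lambda;M)\to\HH_*(S;L)_{(0)}.\]

\begin{Lemma}\label{lem:iota}
\begin{enumerate}
\item If $(\Lambda,M)$ is commutative, there is a morphism $\mu\colon(S,L)\to(\Lambda,M)$ with $\mu_*\iota_*=\id$.
\item The map $\iota_*$ commutes with every $\theta\in E^j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Put $\mu(a_{uv})=a$ and $\mu(m_{uv})=m$. Then $\mu\iota=\pi$.

(2) Fix $w$, and index matrices by $\{0,\dots,w\}$. Let $\Lambda_w\subset\Mat\Lambda$ consist of the upper triangular matrices whose diagonal entries lie in $k$. There are morphisms of pairs
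\[(\Mat\Lambda,\Mat M)\leftarrow(\Lambda_w,\Mat M)\to(\Mat S,\Mat L).\]
The left one is the inclusion. The right one fixes the $E_{uu}$, sends $aE_{uv}$ to $a_{uv}E_{uv}$ for $u<v$, and sends $mE_{uv}$ to $m_{uv}E_{uv}$.

The homology of the middle pair is computed by its normalized Hochschild complex relative to the separable subalgebra of diagonal matrices \cite[1.2.13]{Lod92}. This complex is the part of $K$ with $J\subset\{0,\dots,w\}$. Followed by the trace isomorphisms, the two morphisms induce $\pi$ and $\iota$ on its homology. Both therefore commute with $\theta$. Every class of $K$ is supported on such a part, so the claim follows.
\end{proof}

\subsection{The homology of the interval algebra in weight zero}\label{sec:compute}
For a finite set $J\subset\N$ put
\[C(J)=C_{|J|-1}(\Lambda;M)\ \text{ if }J\ne\emptyset,\qquad C(\emptyset)=\HH_0(\Lambda;M).\]
For $J'\subset J$, the face maps and the augmentation give a map $C(J)\to C(J')$. For a finitely supported function $g\colon\N\to\{0,\dots,q\}$, let $J(g)$ be the set of $v\in\N$ with $g(v-1)\ne g(v)$, where $g(-1)=0$. This set never has exactly one element. We regard $\{0,\dots,q\}$ as the set of $q$-simplices of the simplicial circle $S^1_\bullet$, with base point $0$.

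\begin{Lemma}\label{lem:chains}
There is a natural isomorphism $C_q(S;L)_{(0)}\cong\bigoplus_gC(J(g))$. The face $d_i$ maps the summand of $g$ to that of $d_i\circ g$ by the map $C(J(g))\to C(J(d_i\circ g))$.
\end{Lemma}

\begin{proof}
A monomial of weight zero contains one generator $m_{vu}$, necessarily with $u\le v$. The intervals $[x,y)$ of its other generators $a_{xy}$ must tile $[u,v)$. Let $g(i)$ be the position of the tensor factor containing the tile which covers $i$, and put $g=0$ outside $[u,v)$. The function $g$ records the weights of the individual tensor factors. So the chains split according to $g$.

The relations in weight zero do two things. They merge adjacent tiles which lie in the same tensor factor. They also absorb into $m$ a first or last tile which lies in position $0$.

Suppose $g\ne0$ and $J(g)=\{v_0<\dots<v_n\}$. Using the relations, every monomial can be rewritten as $m_{v_nv_0}$ together with one tile $[v_{i-1},v_i)$ for each $i$. Conversely, multiplying the labels in their order along each of these intervals, and multiplying the remaining labels into $m$, respects all relations. So the summand is $M\otimes\Lambda^{\otimes n}$.

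For $g=0$ the relations reduce to $(am)_{uu}=(ma)_{vv}$ for $u<v$, and the summand is $\HH_0(\Lambda;M)$. The description of the faces is immediate.
\end{proof}

For $n\ge1$ let $Y=(S^1_\bullet)^n$. Let $Y'\subset Y$ consist of the simplices $(g_1,\dots,g_n)$ with $g_i=g_{i+1}$ for some $0\le i\le n$, where $g_0=g_{n+1}=0$. We identify $\sigma\in\Sigma_n$ with the $n$-simplex $(\sigma(1),\dots,\sigma(n))$.

\begin{Lemma}\label{lem:torus}
The homology $H_*(Y,Y';k)$ is concentrated in degree $n$, where it has the basis $sh^1_n,\dots,sh^n_n$.
\end{Lemma}

\begin{proof}
The realization of $Y$ is the torus $(\mathbb R/\Z)^n$, with coordinates $x_1,\dots,x_n$. Put $x_0=x_{n+1}=0$. On the complement of $|Y'|$, let $y_i\in(0,1)$ represent $x_i-x_{i-1}$, for $1\le i\le n+1$. These functions identify the complement with the disjoint union of the open convex $n$-cells
\[U_d=\Big\{y\in(0,1)^{n+1}\ \Big|\ \sum y_i=d\Big\},\qquad d=1,\dots,n.\]
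So the relative homology is concentrated in degree $n$ and is free on the fundamental classes of the $U_d$.

The nondegenerate $n$-simplices of $Y$ are the permutations. The interior of $\sigma$ is given by $0<x_{\sigma^{-1}(1)}<\dots<x_{\sigma^{-1}(n)}<1$, and its orientation relative to the torus is $\sgn(\sigma)$, up to a global sign. On this simplex, $\sum y_i$ is the number of $i$ with $x_i<x_{i-1}$, which is one more than the number of descents of $\sigma$. Hence the fundamental class of $U_d$ is $\pm l^d_n$. The change of basis \eqref{eq:sh} is unitriangular.
\end{proof}

Let $K_{<s}\subset K$ be the subcomplex of degrees below $s$. Since $sh^s$ vanishes in these degrees, $sh^s\circ\iota$ factors through $K/K_{<s}$.

\begin{Prop}\label{prop:interval}
The inclusion of $C(\emptyset)=C_0(S;L)_{(0)}$ and the maps $sh^s\circ\iota$ define a quasi-isomorphism
\[\Psi\colon C(\emptyset)\oplus\bigoplus_{s\ge1}K/K_{<s}\longrightarrow C(S;L)_{(0)}.\]
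Consequently there is a natural exact sequence
\[0\to\bigoplus_{s\in I_n}\HH_n(\Lambda;M)\xrightarrow{\ (sh^s\iota_*)\ }\HH_n(S;L)_{(0)}\to K_{n-1}.\]
\end{Prop}

\begin{proof}
Filter both sides by the cardinality of $J$, using Lemma \ref{lem:chains} on the right. The filtrations are exhaustive and bounded below, and $\Psi$ respects them. On the associated graded complexes, $\Psi$ is a direct sum of maps indexed by the sets $J$.

For $J=\emptyset$ the target is $C(\emptyset)$ tensored with the chains of a point, and the map is a quasi-isomorphism. For $|J|=1$ both sides are zero.

Let $J=\{v_0<\dots<v_n\}$ with $n\ge1$. The source consists of $n$ copies of $C(J)$ in degree $n$, one for each $s\le n$. A function $g$ with $J(g)\subset J$ is determined by its values $g_i$ on the intervals $[v_{i-1},v_i)$. It satisfies $J(g)=J$ exactly when $(g_1,\dots,g_n)\notin Y'$. So the target is $C(J)\otimes C_*(Y,Y';k)$. The $s$-th copy is mapped by $x\mapsto x\otimes sh^s_n$. By Lemma \ref{lem:torus} this is a quasi-isomorphism, and hence so is $\Psi$.

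For $n=0$ we get $\HH_0(S;L)_{(0)}=\HH_0(\Lambda;M)$. For $n\ge1$ we get
\[\HH_n(S;L)_{(0)}\cong\bigoplus_{s=1}^{n-1}H_n(K)\ \oplus\ K_n/\partial K_{n+1}.\]
The last arrow of the sequence is $\partial$ on the last summand and zero on the others.
\end{proof}

\subsection{Result}\label{sec:rescom}

\begin{Theorem}\label{th:compairs}
Every operation $\eta\colon\HH_m\to\HH_n$ on commutative pairs has a unique expression $\sum_{s\in I_n}sh^s\theta_s$ with $\theta_s\in E^{m-n}$.
\end{Theorem}

\begin{proof}
By Lemma \ref{lem:basic}(1), the composite $\eta\iota_*$ maps $\HH_m(\Lambda;M)$ into $\HH_n(S;L)_{(0)}$. It is natural for all associative pairs. Its image in $K_{n-1}$ is zero by Lemma \ref{lem:basic}(2), since $K_{n-1}$ is a sum of copies of $C_{n-1}(\Lambda;M)$. Proposition \ref{prop:interval} therefore gives
\[\eta\iota_*=\sum_{s\in I_n}sh^s\iota_*\theta_s\]
for certain operations $\theta_s$ on associative pairs. By Theorem \ref{th:ass} these lie in $E^{m-n}$. If the pair is commutative, we apply the morphism $\mu$ of Lemma \ref{lem:iota}. As $\mu_*$ commutes with $\eta$ and with $sh^s$, we obtain $\eta=\sum sh^s\theta_s$.

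For uniqueness, suppose that $\sum sh^s\theta_s$ vanishes on all commutative pairs. Applying it to $(S,L)$ and using Lemma \ref{lem:iota}(2) gives $\sum sh^s\iota_*\theta_s=0$. By Proposition \ref{prop:interval}, each $\theta_s$ vanishes on all associative pairs. So $\theta_s=0$ by Theorem \ref{th:ass}.
\end{proof}

\begin{Theorem}\label{th:linear}
The linear operations $\HH_m(A)\to\HH_n(A)$ on commutative algebras are exactly the maps
\[\sum_{s\in I_n} sh^s\theta_s+\sum_{s\in I_{n-1}}B\,sh^s\theta'_s,\qquad\theta_s\in E^{m-n},\ \theta_s'\in E^{m-n+1},\]
and the elements $\theta_s$ and $\theta'_s$ are uniquely determined.
\end{Theorem}

\begin{proof}
These maps are linear operations by Lemma \ref{lem:basic}(1). Conversely, let $\eta$ be a linear operation and $(A,M)$ a commutative pair. Then $\eta$ preserves the weight one part of $\HH_*(\Sym_AM)$. By Lemma \ref{lem:weightone} we can write
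\[\eta(x)=\eta'(x)+B\eta''(x)\qquad\text{for }x\in\HH_m(A;M),\]
where $\eta'$ and $\eta''$ are uniquely determined operations on commutative pairs. Theorem \ref{th:compairs} describes both.

Now take $M=A$, so that $\Sym_AM=A[t]$. The map $A[t]\to A$ with $t\mapsto1$ induces the identity on the summand $\HH_*(A;M)$. So the same formula holds on $\HH_m(A)$, which proves existence.

If $\eta$ is given by an expression as in the statement, then $\eta'=\sum sh^s\theta_s$ and $\eta''=\sum sh^s\theta_s'$. Hence uniqueness also follows from Theorem \ref{th:compairs}.
\end{proof}

\begin{Remark}
The same argument applies to associative algebras, with the tensor algebra in place of $\Sym_AM$ and Theorem \ref{th:ass} in place of Theorem \ref{th:compairs}. It shows that their linear operations are exactly the maps $\theta+B\theta'$.
\end{Remark}

\section{Operations in several variables}

In this section all algebras are commutative. We first restate Theorem \ref{th:linear} in terms of a universal linear operation. The K\"unneth formula then gives the multilinear operations, and polarization gives all operations in characteristic zero.

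\subsection{The universal linear operation}
Put
\[W_{m,n}=\bigoplus_{s\in I_n}\cO_{m-n}\ \oplus\bigoplus_{s\in I_{n-1}}\cO_{m-n+1}.\]
Let $u\colon\HH_m(A)\to\HH_n(A)\otimes W_{m,n}$ have the components $(sh^s\otimes1)\rho$ and $(B\,sh^s\otimes1)\rho$, with $\rho$ as in \eqref{eq:rho}. Theorem \ref{th:linear} says that $\lambda\mapsto(1\otimes\lambda)u$ is a bijection from $W_{m,n}^*$ to the linear operations.

\begin{Lemma}\label{lem:univ}
Let $V$ be a vector space. Every natural, $k$-linear, weight-preserving map $\eta\colon\HH_m(A)\to\HH_n(A)\otimes V$ equals $(1\otimes f)u$ for a unique linear map $f\colon W_{m,n}\to V$.
\end{Lemma}

\begin{proof}
For each $v\in V^*$ there is a functional $\lambda_v$ with $(1\otimes v)\eta=(1\otimes\lambda_v)u$. Consider the elements $w=(\xi\otimes1)u(\alpha)$, for all $A$, all $\alpha\in\HH_m(A)$ and all $\xi\in\HH_n(A)^*$. By the uniqueness in Theorem \ref{th:linear}, no nonzero functional kills all of them, so they span $W_{m,n}$. We are forced to put $f(w)=(\xi\otimes1)\eta(\alpha)$. This extends to a well-defined linear map, because $v(f(w))=\lambda_v(w)$ for every $v\in V^*$.
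\end{proof}

\subsection{Multilinear operations}
A \emph{multilinear operation} is a natural map which is $k$-linear in each variable and adds weights whenever $A$ is graded. As before, the last condition is automatic for infinite $k$.

\begin{Theorem}\label{th:multi}
The multilinear operations $\HH_{m_1}\times\dots\times\HH_{m_r}\to\HH_n$ correspond bijectively to the linear functionals $\lambda$ on
\[\bigoplus_{n_1+\dots+n_r=n}W_{m_1,n_1}\otimes\dots\otimes W_{m_r,n_r}.\]
The operation belonging to $\lambda$ is $(\alpha_1,\dots,\alpha_r)\mapsto(1\otimes\lambda)\big(u(\alpha_1)\cdots u(\alpha_r)\big)$, where the homology factors are multiplied by the shuffle product.
\end{Theorem}

\begin{proof}
The tensor product is the coproduct of commutative algebras. So the operations in question correspond to the multilinear maps
\[\prod_i\HH_{m_i}(A_i)\to\HH_n(A_1\otimes\dots\otimes A_r)=\bigoplus_{n_1+\dots+n_r=n}\ \bigotimes_i\HH_{n_i}(A_i)\]
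which are natural and weight-preserving in each $A_i$ separately. One returns to a single algebra by the multiplication $A^{\otimes r}\to A$, which induces the shuffle product.

Consider one summand of the target. Fix $(A_i,\alpha_i)$ for $i\ge2$, and apply Lemma \ref{lem:univ} to the first variable, with $V=\bigotimes_{i\ge2}\HH_{n_i}(A_i)$. This gives a unique map $f\colon W_{m_1,n_1}\to V$. By its construction, each $f(w)$ is natural, multilinear and weight-preserving in the remaining variables. Induction on $r$ completes the proof.
\end{proof}

If $\Omega^1_{k/\Z}$ is finite dimensional, so are all the $W_{m,n}$. In that case every multilinear operation is a finite sum of shuffle products of linear ones.

\subsection{All operations in characteristic zero}
Fix $m_1,\dots,m_r$ and put $\mathbf H(A)=\bigoplus_i\HH_{m_i}(A)$. Let $W=\bigoplus_{i,n}W_{m_i,n}$, graded by $n$, and let $\Sym W$ be the free graded commutative algebra on $W$. The maps $u$ combine to a map $u\colon\mathbf H(A)\to\HH_*(A)\otimes W$.

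\begin{Theorem}\label{th:all}
Let $k$ have characteristic zero.
\begin{enumerate}
\item Every natural map of sets $\eta\colon\mathbf H(A)\to\HH_n(A)$ has a unique expression
\[\eta(\alpha)=\sum_{d\ge0}(1\otimes\lambda_d)\big(u(\alpha)^d\big),\qquad\lambda_d\in\big((\Sym^dW)_n\big)^*,\]
in which the sum is finite for each $\alpha$.
\item If all $m_i$ are positive, then every sequence $(\lambda_d)$ occurs.
\item If $k$ is algebraic over $\Q$, then the natural maps, for all $n$ together, form the free graded commutative algebra on the $sh^sx_i$ and $B\,sh^sx_i$ with $s\in I_{m_i}$. Here $x_i$ denotes the $i$-th variable.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) Let $\alpha_1,\dots,\alpha_l\in\mathbf H(A)$. Apply $\eta$ to $\sum t_i\alpha_i\in\mathbf H(A[t_1,\dots,t_l])$. The result lies in $\HH_*(A)\otimes\Omega^*_{k[t_1,\dots,t_l]/k}$. Specializing the $t_i$ to scalars shows that $(c_1,\dots,c_l)\mapsto\eta(\sum c_i\alpha_i)$ is a polynomial with coefficients in $\HH_n(A)$.

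Hence $\eta(c\alpha)=\sum_dc^d\eta_d(\alpha)$ for unique maps $\eta_d$, almost all of which vanish at any given $\alpha$. Each $\eta_d$ is natural, and it is a homogeneous polynomial of degree $d$ on every finite dimensional subspace. By polarization, $\eta_d$ is the diagonal of a unique symmetric $d$-linear operation. By Theorem \ref{th:multi}, the $d$-linear operations are the functionals on $(W^{\otimes d})_n$. The shuffle product is graded commutative, so the symmetric ones are the functionals which factor through $(\Sym^dW)_n$.

(2) Let $j>0$, $\theta\in E^j$ and $\alpha\in\HH_j(A)$. Every field extension of $k$ is a filtered colimit of smooth algebras. By Remark \ref{rem:smooth}, the element $\theta(\alpha)\in A$ vanishes in every residue field of $A$, so it is nilpotent. Therefore, if all $m_i$ are positive, the finitely many coefficients of $u(\alpha)$ in $\HH_0(A)$ are nilpotent. It follows that $u(\alpha)^d$ has no component in $\HH_n(A)$ for large $d$.

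(3) By Proposition \ref{prop:E}, the space $W$ is now finite dimensional and dual to the span of the stated generators. By (1) it remains to prove that only finitely many $\eta_d$ are nonzero.

Let $x=(x_1,\dots,x_l)$ be the variables with $m_i=0$. Let $\mu_1,\dots,\mu_c$ be the monomials of homological degree $n$ in the generators of positive degree; there are finitely many. Then $\eta_d=\sum_jP_{j,d}(x)\mu_j$ for certain polynomials $P_{j,d}$. The $\mu_j$ are linearly independent operations. Passing to a finite product of algebras, we find $\alpha\in\mathbf H(A)$ such that the values $\mu_j(\alpha)$ are linearly independent.

Now form an argument over $A[t_1,\dots,t_l]$ by adding $t_i$ to the component $x_i$ of $\alpha$. Modulo the $dt_i$, the value of $\eta_d$ at this argument is $\sum_jP_{j,d}(x+t)\mu_j(\alpha)$. Its terms of highest degree in $t$ cannot cancel unless $\eta_d=0$. Only finitely many $\eta_d$ are nonzero at this one argument, so only finitely many are nonzero.
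\end{proof}

Finally, suppose that $k$ is not algebraic over $\Q$. Then $E^2\ne0$ or $E^3\ne0$ by Proposition \ref{prop:E}. So Theorem \ref{th:linear} provides a nonzero linear operation $\HH_2\to\HH_0$ or $\HH_3\to\HH_0$. It cannot be built from the $sh^s$, $B$ and the shuffle product, because none of these lowers the degree. This completes the proof of Theorem \ref{Th:B}.

\begin{thebibliography}{EKMM97}

\bibitem[Bar68]{Bar68} M.~Barr, \emph{Harrison homology, Hochschild homology and triples}, J. Algebra 8 (1968).

\bibitem[BK12]{BK12} C.~Barwick and D.~M.~Kan, \emph{Relative categories: another model for the homotopy theory of homotopy theories}, Indag. Math. 23 (2012).

\bibitem[B\"ok85]{Bok85} M.~B\"okstedt, \emph{The topological Hochschild homology of $\Z$ and $\Z/p$}, preprint, Bielefeld, 1985.

\bibitem[CQ95]{CQ95} J.~Cuntz and D.~Quillen, \emph{Algebra extensions and nonsingularity}, J. Amer. Math. Soc. 8 (1995).

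\bibitem[EKMM97]{EKMM97} A.~D.~Elmendorf, I.~Kriz, M.~A.~Mandell and J.~P.~May, \emph{Rings, modules, and algebras in stable homotopy theory}, Math. Surveys Monogr. 47, Amer. Math. Soc., 1997.

\bibitem[GS87]{GS87} M.~Gerstenhaber and S.~D.~Schack, \emph{A Hodge-type decomposition for commutative algebra cohomology}, J. Pure Appl. Algebra 48 (1987).

\bibitem[Get93]{Get93} E.~Getzler, \emph{Cartan homotopy formulas and the Gauss--Manin connection in cyclic homology}, Israel Math. Conf. Proc. 7 (1993).

\bibitem[Hes96]{Hes96} L.~Hesselholt, \emph{On the $p$-typical curves in Quillen's $K$-theory}, Acta Math. 177 (1996).

\bibitem[KT76]{KT76} D.~M.~Kan and W.~P.~Thurston, \emph{Every connected space has the homology of a $K(\pi,1)$}, Topology 15 (1976).

\bibitem[Kla13]{Kla13} A.~Klamt, \emph{The complex of formal operations on the Hochschild chains of commutative algebras}, arXiv:1309.7882.

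\bibitem[Lod89]{Lod89} J.-L.~Loday, \emph{Op\'erations sur l'homologie cyclique des alg\`ebres commutatives}, Invent. Math. 96 (1989).

\bibitem[Lod92]{Lod92} J.-L.~Loday, \emph{Cyclic homology}, Grundlehren Math. Wiss. 301, Springer, 1992.

\bibitem[McC93]{McC93} R.~McCarthy, \emph{On operations for Hochschild homology}, Comm. Algebra 21 (1993).

\bibitem[Pal59]{Pal59} R.~S.~Palais, \emph{Natural operations on differential forms}, Trans. Amer. Math. Soc. 92 (1959).

\bibitem[Pat91]{Pat91} F.~Patras, \emph{Construction g\'eom\'etrique des idempotents eul\'eriens. Filtration des groupes de polytopes et des groupes d'homologie de Hochschild}, Bull. Soc. Math. France 119 (1991).

\bibitem[PW92]{PW92} T.~Pirashvili and F.~Waldhausen, \emph{Mac Lane homology and topological Hochschild homology}, J. Pure Appl. Algebra 82 (1992).

\bibitem[Ram25]{Ram25} M.~Ramzi, \emph{On endomorphisms of topological Hochschild homology}, arXiv:2503.04438.

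\bibitem[Sta77]{Sta77} R.~P.~Stanley, \emph{Eulerian partitions of a unit hypercube}, in: Higher combinatorics, Reidel, 1977.

\bibitem[Wah16]{Wah16} N.~Wahl, \emph{Universal operations in Hochschild homology}, J. Reine Angew. Math. 720 (2016).

\end{thebibliography}

\end{document}
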